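\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\nn}{\nonumber}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{\textsc{De Sitter Horizon Edge Partition Functions\\ at Finite Conical Deficit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-loop graviton path integral on the round $S^{d+1}$ is the product of a thermal bulk partition function and an edge partition function, the latter built from a vector, two tachyonic scalars and a massless scalar on $S^{d-1}$. We extend this result, in any $d\geq3$, to every cone angle $0<\beta<2\pi$, treating the conical sphere as a saddle of Einstein gravity coupled to a cosmic brane. We obtain the complete spectrum and a closed formula for the edge partition function, including its phase and normalization. The tachyonic scalars are absent at every $\beta<2\pi$, and the edge factor depends on $\beta$ only through $(2\sin\frac\beta2)^d/\beta$. As the tension goes to zero, a tower of gravitons localizes on the horizon and acquires the Nambu--Goto action and measure. This identifies the tachyonic sector of the round-sphere result, zero modes included, with the inverse partition function of a brane.
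\end{abstract}

\tableofcontents

\section{Introduction}

The sphere path integral supplies quantum corrections to the de Sitter (dS) entropy that any microscopic model of the horizon has to reproduce. At one loop it factorizes as $Z_{\rm PI}=Z_{\rm bulk}(2\pi)Z_{\rm edge}$ \cite{ADLS}. The first factor describes an ideal gas in a $dS_{d+1}$ static patch and is defined at any inverse temperature:
\begin{equation}\label{Zbulk}
\log Z_{\rm bulk}(\beta)=\int_0^\infty\frac{dt}{2t}\,\frac{1+q^\alpha}{1-q^\alpha}\,\chi(t)\;,\qquad q\equiv e^{-t}\;,\qquad \alpha\equiv\frac{2\pi}{\beta}\;.
\end{equation}
Here $\chi$ is the Harish-Chandra character, given for the graviton in \eqref{chi}, and the dS length is set to one. The content of the second factor was determined by Law \cite{Law}. For Einstein gravity in $d\geq3$,
\begin{align}\label{LawEdge}
Z_{\rm edge}[S^{d+1}]={}&\frac{i^{d+3}}{\Vol(SO(d+2))_c}\left(\frac{16\pi^2G_N}{\cA}\right)^{\frac{\dim SO(d+2)}{2}}d^{\frac{\dim SO(d)+2d}{2}}(d-2)^{\frac12}\nn\\
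&\times\det\nolimits'_{-1}\left|-\nabla_1^2-(d-2)\right|^{\frac12}\,\det\nolimits'\left|-\nabla_0^2-(d-1)\right|\,\det\nolimits'\left(-\nabla_0^2\right)^{\frac12}\;,
\end{align}
where $\cA\equiv\Vol(S^{d-1})$ and $\Vol(SO(n))_c=\prod_{k=2}^n\Vol(S^{k-1})$. The operators act on transverse vectors and scalars on $S^{d-1}$. Primes omit zero modes, and the subscript $-1$ extends the product over harmonics down to $l=-1$.

The middle operator in \eqref{LawEdge} governs small displacements of an equatorial $S^{d-1}$, which led \cite{Law} to suggest a brane interpretation. The split has since been extended to the Nariai geometry \cite{Nariai,LawLochab}, and \cite{BHLL} constructed a class of nonlinear Goldstone actions with the quadratic operators of \eqref{LawEdge}. The coefficients of those actions are free, and their derivation from gravity was left open.

These results concern smooth geometries, for which the temperature cannot be varied. The conical sphere $S^{d+1}_\beta$ is less well understood. Its scalar and vector spectra were found in \cite{DFM}. For spin 2, Fursaev and Miele \cite{FM} showed that the heat kernel on a cone does not approach the smooth one as $\beta\to2\pi$, because of normalizable modes that concentrate at the tip. Beccaria and Tseytlin \cite{BT} counted the spin-2 modes on $S^4_\beta$ with bounded components. They noted that on $S^3_\beta$ their counting gives an unexplained logarithmic divergence. Finally, section 6.2 of \cite{Law} proposed the determinant part of $Z_{\rm edge}(\beta)$ by a substitution rule, leaving the zero modes, negative modes and normalization open. In this work we compute the full one-loop path integral for all $0<\beta<2\pi$.

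\paragraph{The idea}
The conical sphere is on shell once gravity is coupled to a codimension-2 brane of tension
\begin{equation}\label{tension}
T=\frac{2\pi-\beta}{8\pi G_N}\;,
\end{equation}
as is familiar from the gravitational replica trick \cite{LM,Dong}. The one-loop problem is then gauge invariant, and it can be solved exactly in the flat cone over $S^{d+1}_\beta$. This setup also tests the brane interpretation. At finite tension the brane has no fluctuations separate from those of the metric. As $T\to0$ they must reappear from the graviton spectrum, and we can compare them with \eqref{LawEdge}.

\subsection*{Overview and summary of results}

In section \ref{sec:setup}, we describe the fluctuations and their action. In section \ref{sec:spectra}, we find the spectrum of transverse traceless (TT) tensors on $S^{d+1}_\beta$. We prove that the modes are complete, and that at nonzero Matsubara number they are all the square-integrable TT eigentensors.

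In section \ref{sec:split}, we evaluate the path integral. Our main result is that for every $d\geq3$ and $0<\beta<2\pi$,
\begin{equation}\label{main}
\boxed{\begin{aligned}
Z_{\rm PI}[S^{d+1}_\beta]&=Z_{\rm bulk}(\beta)\,Z_{\rm edge}(\beta)\;,\qquad Z_{\rm edge}(\beta)=Z^{\rm det}_{\rm edge}\,Z^{\text{non-det}}_{\rm edge}(\beta)\;,\\[4pt]
Z^{\rm det}_{\rm edge}&=\det\nolimits'_{-1}\left|-\nabla_1^2-(d-2)\right|^{\frac12}\det\nolimits'\left(-\nabla_0^2\right)^{\frac12}\;,\\[4pt]
Z^{\text{non-det}}_{\rm edge}(\beta)&=\frac{i^{d+1}\left(2\sin\frac\beta2\right)^d}{\beta\,\Vol(SO(d))_c}\left(\frac{16\pi^2G_N}{\cA}\right)^{\frac{\dim SO(d)+1}{2}}d^{\frac{\dim SO(d)}{2}}(d-2)^{\frac12}\;.
\end{aligned}}
\end{equation}
The formula is exact in the deficit angle. In contrast with the proposal of \cite{Law}, it contains no deformation of the tachyonic scalar determinant.

In section \ref{sec:brane}, we exhibit the gravitons that become the bending modes of the brane and derive their action and measure. If $Z_{\rm brane}$ is the one-loop Nambu--Goto partition function of a probe of tension $T$ on the round sphere, then
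\begin{equation}\label{main2}
Z_{\rm edge}(\beta)=\frac{2\pi}{\beta}\left(\frac{2\sin\frac\beta2}{2\pi-\beta}\right)^{d}Z_{\rm edge}[S^{d+1}]\;Z_{\rm brane}\;.
\end{equation}
The prefactor tends to one as $\beta\to2\pi$. We also derive this limit directly from the spectra, so that \eqref{LawEdge} follows from \eqref{main}. The same modes reproduce the discontinuity of \cite{FM} and remove the divergence found in \cite{BT}. Section \ref{sec:discussion} discusses observers, the Nariai geometry and what remains open.

We use the measure and the conformal-mode prescription of \cite{ADLS,Law}, and omit classical actions from $Z_{\rm PI}$ and $Z_{\rm brane}$. Appendix \ref{app:round} collects the round-sphere spectra. Appendix \ref{app:reg} specifies the UV regularization. For odd $d$ there is a logarithmic divergence, and finite parts refer to that scheme.

\section{Linearized gravity on $S^{d+1}_\beta$}\label{sec:setup}

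\subsection{The background}

Consider Einstein gravity with an oriented brane $\Sigma$,
\begin{equation}\label{action}
S=-\frac{1}{16\pi G_N}\int\sqrt g\,\big(R-d(d-1)\big)+T\,\mathrm{Area}(\Sigma)\;.
\end{equation}
With $T$ given by \eqref{tension}, it has the saddle
\begin{equation}
ds^2=d\theta^2+\sin^2\theta\,d\tau^2+\cos^2\theta\,d\Omega^2_{d-1}\;,\qquad \tau\sim\tau+\beta\;,\qquad 0\leq\theta\leq\tfrac\pi2\;,
\end{equation}
with the brane at $\theta=0$. Positive tension means $\alpha>1$, which we assume throughout. The connected isometry group is $H=U(1)\times SO(d)$, of dimension
\begin{equation}
N\equiv\tfrac12d(d-1)+1\;.
\end{equation}

We use ambient coordinates $X^A=(z,\bar z,x^i)$, $i=1,\dots,d$, with flat metric $dz\,d\bar z+dx^idx^i$. The sphere is $z\bar z+x^2=1$, with $z=\sin\theta\,e^{i\tau}$. Its volume element is $d\tau\,d^dx$, where $x$ ranges over the unit ball. A tensor on the sphere is identified with an ambient tensor whose contractions with $X^A$ vanish.

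Let $\nabla_0^2$ be the scalar Laplacian, acting on each ambient component separately. The tangent vectors $e_\mu=\partial_\mu X$ obey $\nabla_\mu e_\nu=-g_{\mu\nu}X$. For a vector $v$ and a symmetric tensor $h$ this gives
\begin{align}\label{comp}
\nabla_0^2v_A&=(\nabla^2v-v)_A-2X_A\,\dv v\;,\nn\\
\nabla_0^2h_{AB}&=(\nabla^2h-2h)_{AB}-4X_{(A}(\dv h)_{B)}+2X_AX_B\,\tr h\;.
\end{align}

\subsection{The space of modes}\label{sec:modes}

To each lower-index ambient component assign the normal spin $j$, the number of $z$ indices minus the number of $\bar z$ indices. For a Matsubara number $k\geq1$, let $\cF^k$ consist of the tensors on the sphere whose components have the form
\begin{equation}\label{ansatz}
z^{\kappa-j}\,p(x)\;,\qquad \kappa\equiv\alpha k\;,\qquad p\text{ a polynomial}\;.
\end{equation}
These tensors are invariant under $\tau\to\tau+\beta$. This is the ansatz of \cite{DFM,BT}, except that we keep negative powers of $z$; section \ref{sec:unique} shows that they cannot be dropped. Let $\cF^{-k}$ be the complex conjugate of $\cF^k$, and let $\cF^0$ consist of the $\tau$-invariant polynomial tensors on the round sphere. We write $\cF=\bigoplus_k\cF^k$, and use subscripts $0,1,2$ for scalars, vectors and symmetric tensors.

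We need three properties of $\cF$. They are standard for $k=0$, so take $k\geq1$.

\paragraph{Closure}
Since $z\bar z=1-x^2$, the form \eqref{ansatz} is preserved by $\partial_A$, by multiplication by $X_A$ or the metric, and by contractions. It is therefore preserved by the tangential projection and by $\nabla$.

\paragraph{Density}
For rank at most two, the exponent $\nu=\kappa-j$ satisfies $\nu>-1$. The measure $(1-x^2)^\nu d^dx$ on the unit ball is then finite, and polynomials are dense in its $L^2$ space. Applying the tangential projection, we see that $\cF_s$ is a dense subspace of the square-integrable fields for $s=0,1,2$.

\paragraph{Integration by parts}
The surface $\theta=\epsilon$ has area $O(\epsilon)$. The boundary term relating the gradient and the divergence is $O(\epsilon^{2\kappa})$ between $\cF_0^k$ and $\cF_1^k$, and $O(\epsilon^{2\kappa-2})$ between $\cF_1^k$ and $\cF_2^k$. The Wronskian of $z^\nu p$ and $z^\nu p'$ is $\sin^{2\nu}\theta\,(\bar p\,\partial_\theta p'-p'\partial_\theta\bar p)=O(\theta^{2\nu+1})$, so the boundary term for $\nabla_0^2$ is $O(\epsilon^{2\nu+2})$. All of these vanish as $\epsilon\to0$. By \eqref{comp}, $\nabla^2$ is symmetric on each $\cF_s$.

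\subsection{The quadratic action}

Elements of $\cF_2$ can be unbounded at the brane, but their singular part is pure gauge. Indeed, any $h\in\cF_2^k$ with $k\geq1$ has the form
\begin{equation}
h=z^{\kappa-2}a(x)\,dz^2+2z^{\kappa-1}b_i(x)\,dz\,dx^i+\cdots\;,
\end{equation}
where the omitted terms contain at least $\kappa$ powers of $z$. Let $\xi\in\cF_1^k$ be the pullback to the sphere of
\begin{equation}\label{Xi}
\Xi=\frac{z^{\kappa-1}a}{2(\kappa-1)}\,dz+\frac{z^\kappa}{2\kappa}\left(2b_i-\frac{\partial_ia}{\kappa-1}\right)dx^i\;.
\end{equation}
Then $\cL_\xi g=2\,d\Xi_A\,dX^A-2(X\cdot\Xi)\,g$ has the same two leading terms as $h$. Hence
\begin{equation}\label{regular}
h=\tilde h+\cL_\xi g\;,\qquad \nabla^n\tilde h=O(\theta^{\kappa-n})\;.
\end{equation}
Both $\xi$ and $\tilde h$ vanish on the brane, and so does $\nabla\tilde h$.

Neither the representatives $\tilde h$ nor the elements of $\cF_2^0$ change the cone angle. For such perturbations the brane term in \eqref{action} cancels the delta function in $R$, leaving the Einstein--Hilbert action of the regular region. This is the fixed-angle variational problem studied in \cite{DongMarolf}. The boundary terms in its expansion vanish, because the perturbations and their first derivatives are bounded.

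The quadratic action is thus $\langle h,\cE h\rangle/64\pi G_N$, where $\cE$ is the linearized Einstein operator, normalized to equal $-\nabla^2+2$ on TT tensors. By the Bianchi identity and integration by parts, this expression is gauge invariant on all of $\cF_2$. For $h=h^{TT}+\varphi g+\cL_\xi g$ it takes the usual form
\begin{equation}\label{S2}
S^{(2)}=\frac{1}{64\pi G_N}\int\Big[h^{TT}\cdot(-\nabla^2+2)h^{TT}-d(d-1)\,\varphi\,(-\nabla_0^2-d-1)\varphi\Big]\;.
\end{equation}

\section{Spectra on $S^{d+1}_\beta$}\label{sec:spectra}

Let $D^d_l$ and $D^d_{l,1}$ count the scalar and transverse vector harmonics on $S^{d-1}$. In particular $D_2^d=\frac12d(d+1)-1=d^2-N$. Define
\begin{equation}
P\equiv\frac{1}{(1-q)^d}\;,\qquad Q\equiv\sum_{l\geq1}D^d_lq^l=(1-q^2)P-1\;.
\end{equation}
We say that a scalar, transverse vector or TT tensor has degree $L$ if its components satisfy $-\nabla_0^2=L(L+d)$, with $L>-1$. By \eqref{comp},
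\begin{equation}\label{eigen}
-\nabla_1^2-d=(L-1)(L+d+1)\;,\qquad -\nabla_2^2+2=L(L+d)
\end{equation}
on transverse vectors and TT tensors of degree $L$. We encode the spectrum at spin $s$ and Matsubara number $k$ in $G_s^k=\sum_{\rm modes}q^L$. In the next three subsections $k\geq1$; negative $k$ follows by conjugation. This section also applies to $d=2$.

\subsection{Scalar}

For $p$ homogeneous of degree $m$,
\begin{equation}
-\nabla_0^2(z^\nu p)=z^\nu\left[(\nu+m)(\nu+m+d)\,p-\partial^2p\right]\;,\qquad\partial^2\equiv\partial_i\partial_i\;.
\end{equation}
This action is triangular, and for $\nu>-1$ the diagonal entries increase strictly with $m$. So $-\nabla_0^2$ is diagonalizable on $z^\nu\mathbb{C}[x]$, with one eigenfunction of degree $L=\nu+m$ for each monomial of degree $m$. Setting $\nu=\kappa$,
\begin{equation}
G_0^k=q^\kappa P\;.
\end{equation}

By inserting powers of $z\bar z+x^2$, each eigenfunction extends to a homogeneous function $f=\sum_{n\geq0}z^{\nu+n}\bar z^nf_n(x)$ annihilated by $\Box=4\partial_z\partial_{\bar z}+\partial^2$. The equation $\Box f=0$ reads
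\begin{equation}\label{seed}
f_{n+1}=-\frac{\partial^2f_n}{4(n+1)(\nu+n+1)}\;.
\end{equation}
A harmonic function of this form is therefore determined by the polynomial $f_0$, which is arbitrary. We call $f_0$ the seed of $f$.

\subsection{Vector}

By \eqref{comp}, $\nabla_0^2$ preserves the transverse vectors in $\cF_1^k$, so they are spanned by modes of definite degree. These correspond to homogeneous harmonic ambient vectors $V$ with $X\cdot V=\partial\cdot V=0$. For harmonic $V$, the function $\partial\cdot V$ is harmonic and $\Box(X\cdot V)=2\,\partial\cdot V$. Both constraints therefore hold as soon as their seeds vanish. In terms of the seeds $v_A$ of $V_A$, this means
\begin{equation}
v_z+x^iv_i=0\;,\qquad 2(\kappa+1)v_{\bar z}-\frac{\partial^2v_z}{2\kappa}+\partial_iv_i=0\;.
\end{equation}
These equations determine $v_z$ and $v_{\bar z}$ and leave the $d$ polynomials $v_i$ free. Hence, in agreement with \cite{DFM},
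\begin{equation}\label{G1k}
G_1^k=d\,q^\kappa P\;.
\end{equation}

\subsection{Spin-2}

In the same way, the TT tensors in $\cF_2^k$ are spanned by homogeneous harmonic tensors $H_{AB}$ for which
\begin{equation}
U_B\equiv X^AH_{AB}\;,\qquad W_B\equiv\partial^AH_{AB}\;,\qquad H^A{}_A
\end{equation}
all vanish. The last two are harmonic and $\Box U_B=2W_B$, so it is again enough to impose the constraints on seeds. Let $u_{AB}$ be the seeds of $H_{AB}$, and let $j_B=1,-1,0$ for $B=z,\bar z,i$. Using \eqref{seed}, the seeds of the three constraints are
\begin{equation}\label{constraints}
u_{zB}+x^iu_{iB}\;,\qquad 2(\kappa+1-j_B)u_{\bar zB}-\frac{\partial^2u_{zB}}{2(\kappa-j_B)}+\partial_iu_{iB}\;,\qquad 4u_{z\bar z}+u_{ii}\;.
\end{equation}
The conditions from $U_i$, $U_z$, $W_i$ and $U_{\bar z}$ give
\begin{gather}\label{solve}
u_{zi}=-x^ju_{ij}\;,\qquad u_{zz}=x^ix^ju_{ij}\;,\nn\\
u_{\bar zi}=-\frac{\partial_ju_{ij}}{2\kappa}-\frac{x^j\partial^2u_{ij}}{4\kappa(\kappa+1)}\;,\qquad u_{z\bar z}=-x^iu_{\bar zi}\;,
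\end{gather}
and the one from $W_{\bar z}$ fixes $u_{\bar z\bar z}$. Only the trace and $W_z$ remain. Substituting \eqref{solve}, their seeds are $\mathcal Cu$ and $-\frac{\kappa}{\kappa-1}\mathcal Cu$ respectively, where
\begin{equation}
\mathcal Cu\equiv u_{ii}+\frac2\kappa\,x^i\partial_ju_{ij}+\frac{x^ix^j\partial^2u_{ij}}{\kappa(\kappa+1)}\;.
\end{equation}
The TT modes of degree $\kappa+m$ are thus the kernel of $\mathcal C$ on symmetric matrices $u_{ij}$ of homogeneous degree-$m$ polynomials.

The map $\mathcal C$ is onto the degree-$m$ polynomials. To see this, note that
\begin{equation}
\mathcal C(\delta_{ij}w)=\left[d+\frac{2m}{\kappa}+\frac{x^2\partial^2}{\kappa(\kappa+1)}\right]w\;.
\end{equation}
Polynomials are spanned by $(x^2)^nY_l$, with $Y_l$ harmonic of degree $l$, and on these $x^2\partial^2=2n(2n+2l+d-2)\geq0$. The operator in brackets is therefore invertible. Counting dimensions, we obtain
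\begin{equation}\label{G2k}
G_2^k=D_2^d\,q^\kappa P\qquad\text{for every }k\geq1\;.
\end{equation}

\subsection{The full spectrum}

The $k=0$ modes are those of the round sphere, listed in \eqref{round}. Adding them to \eqref{G1k} and \eqref{G2k}, and writing $B\equiv\frac{1+q^\alpha}{1-q^\alpha}$, we arrive at
\begin{equation}\label{G}
G_0=BP\;,\qquad G_1=d\,BP-q^{-1}Q\;,\qquad G_2=D_2^d\,BP-d\,q^{-1}Q+N\;.
\end{equation}
All modes with $k\neq0$ have $L\geq\alpha>1$. The only scalars with $L\leq1$ are the constant and the $d$ functions $x^i$. The only transverse vectors with $L\leq1$ are the $N$ Killing vectors of $H$. All TT eigenvalues are positive.

When $\alpha\geq2$ is an integer, the geometry is the orbifold $S^{d+1}/\mathbb{Z}_\alpha$, and its sector $k$ must coincide with the sector $\alpha k$ of the round sphere. Comparison with \eqref{round} confirms this.

\subsection{Completeness and boundary conditions}\label{sec:unique}

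The scalar Laplacian is invertible on the nonconstant modes. Every element of $\cF_1$ is therefore a finite sum of transverse modes $\xi^T$ and gradients of scalar modes $f$. Let $\cK\xi$ be the traceless part of $\cL_\xi g$. It satisfies
\begin{equation}\label{divK}
-\dv\cK\xi^T=(-\nabla_1^2-d)\,\xi^T\;,\qquad -\dv\cK\nabla f=\frac{2d}{d+1}\,\nabla(-\nabla_0^2-d-1)f\;.
\end{equation}
So $\dv\cK$ is diagonal on $\cF_1$. Its kernel consists of the $N+d$ conformal Killing vectors.

For traceless $h\in\cF_2$, integration by parts shows that $\dv h$ is orthogonal to this kernel. We can then solve $\dv\cK\xi=\dv h$ in $\cF_1$, which gives the orthogonal decomposition
\begin{equation}\label{York}
\cF_2=\cF_2^{TT}\oplus\cK\cF_1\oplus g\,\cF_0\;.
\end{equation}
Since $\cF_2$ is dense, our modes form a complete set of square-integrable symmetric tensors.

We now show that no choice was hidden in \eqref{ansatz}. Let $\eta_\epsilon=\eta(\theta/\epsilon)$ be a smooth cutoff, equal to $0$ for $\theta<\epsilon$ and to $1$ for $\theta>2\epsilon$. For $k\geq1$, take $\xi\in\cF_1^k$ and $\tilde h$ as in \eqref{regular}. Power counting gives the $L^2$ estimates
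\begin{equation}\label{cutoff}
\|\nabla^n(\xi-\eta_\epsilon\xi)\|=O(\epsilon^{\kappa-1})\quad(n\leq1)\;,\qquad
\|\nabla^n(\tilde h-\eta_\epsilon\tilde h)\|=O(\epsilon^{\kappa-1})\quad(n\leq2)\;.
\end{equation}
By the first estimate, every pure-gauge mode with $k\neq0$ is a limit of gauge transformations supported away from the brane. This includes the unbounded ones.

Next let $w$ be any square-integrable TT tensor on $\theta>0$ with Matsubara number $k$, obeying $(-\nabla^2+2)w=\lambda w$. We impose no other condition at the brane. The first estimate gives $\langle\cL_\xi g,w\rangle=\lim\langle\cL_{\eta_\epsilon\xi}\,g,w\rangle=0$, so $w$ lies in the closure of $\cF_2^{TT}$. Let $h=\tilde h+\cL_\xi g$ be one of our TT modes, with eigenvalue $\lambda_h$. Using $\cE h=\cE\tilde h$ and the second estimate,
\begin{equation}
\lambda_h\langle h,w\rangle=\langle\cE\tilde h,w\rangle=\lim_{\epsilon\to0}\langle\cE(\eta_\epsilon\tilde h),w\rangle=\lim_{\epsilon\to0}\langle\eta_\epsilon\tilde h,\cE w\rangle=\lambda\langle h,w\rangle\;.
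\end{equation}
Hence $w$ is a combination of the finitely many modes with $\lambda_h=\lambda$. In other words, \eqref{G2k} counts all square-integrable TT eigentensors with $k\neq0$. Beyond normalizability, a boundary condition on the TT modes enters only at $k=0$. There we require smoothness, so that the cone angle is fixed and the brane carries no additional source.

\section{Bulk-edge split of the $S^{d+1}_\beta$ path integral}\label{sec:split}

\subsection{The path integral}

The measures on metric perturbations and on diffeomorphisms are induced by
\begin{equation}\label{measure}
ds_h^2=\frac{1}{64\pi^2G_N}\int\left[\hat h^2+\frac{d-1}{2(d+1)}(\tr h)^2\right]\;,\qquad ds^2_\xi=\frac{1}{32\pi^2G_N}\int\xi^2\;,
\end{equation}
where $\hat h$ is the traceless part. We integrate $e^{-S^{(2)}}$ and divide by the gauge volume mode by mode, using \eqref{S2}, \eqref{divK} and \eqref{York}.

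A TT mode contributes $[L(L+d)]^{-1/2}$. A transverse vector with $L>1$ contributes the Jacobian $[(L-1)(L+d+1)]^{1/2}$. For a scalar mode $f$ with eigenvalue $\mu=L(L+d)$ there are three cases.
\begin{itemize}
\item For $L>1$, the gauge parameter $\xi\propto\nabla f$ gives the Jacobian $\big[\frac{2d}{d+1}(\mu-d-1)\big]^{1/2}$. The rotated Gaussian integral over $\varphi\propto f$ gives its inverse.
\item For $L=1$, the mode $fg$ is pure gauge, since $\cL_{\nabla f}\,g=-2fg$. The Jacobian is $(d-1)^{1/2}$.
\item For $L=0$ there is no gauge parameter, and the Gaussian integral gives $(2d)^{-1/2}$.
\end{itemize}
As in \cite{GHP,Polchinski}, the rotation of all trace modes is absorbed into the measure. Each mode with $L\leq1$, which should not be rotated, then leaves a factor of $i$. We take the same sign as \cite{Law,Maldacena}. There are $d+1$ such modes, so
\begin{equation}\label{ZPI}
Z_{\rm PI}[S^{d+1}_\beta]=\frac{i^{d+1}}{\Vol(H)_{\rm PI}}\,\frac{(d-1)^{\frac d2}}{\sqrt{2d}}\,Z_{\rm det}\;,\qquad Z_{\rm det}=\frac{\det'(-\nabla_1^2-d)^{\frac12}}{\det(-\nabla_2^2+2)^{\frac12}}\;.
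\end{equation}
On the round sphere there are $d+2$ scalars with $L=1$, and the same steps give
\begin{equation}\label{ZPIround}
Z_{\rm PI}[S^{d+1}]=\frac{i^{d+3}}{\Vol(SO(d+2))_{\rm PI}}\,\frac{(d-1)^{\frac{d+2}2}}{\sqrt{2d}}\,Z_{\rm det}[S^{d+1}]\;.
\end{equation}
This is the path integral used in \cite{ADLS,Law}, where the two numerical factors appear as $L=-1$ terms of the determinants.

\subsection{The group volume factor}

The Killing vectors $\partial_\tau$ and $x^i\partial_j-x^j\partial_i$ are mutually orthogonal. Each has $\int\xi^2=2\Vol(S^{d+1}_\beta)/(d+2)$, where $\Vol(S^{d+1}_\beta)=\beta\cA/d$. The flow of $\partial_\tau$ has period $\beta$. Therefore
\begin{equation}\label{VolH}
\Vol(H)_{\rm PI}=\beta\,\Vol(SO(d))_c\left(\frac{\beta\cA}{16\pi^2G_N\,d(d+2)}\right)^{\frac N2}\;.
\end{equation}
The analogous computation on the round sphere gives
\begin{equation}\label{VolG}
\Vol(SO(d+2))_{\rm PI}=\Vol(SO(d+2))_c\left(\frac{\cA}{8\pi G_N\,d(d+2)}\right)^{\frac N2+d}\;.
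\end{equation}

\subsection{The determinant part}

In the regularization of appendix \ref{app:reg}, a term $q^\mu$ under $\int\frac{dt}{2t}$ contributes a factor $\mu^{-1/2}$ to the partition function. From \eqref{eigen} and \eqref{G}, we have $\log Z_{\rm det}=\int_0^\infty\frac{dt}{2t}F$ with
\begin{align}\label{F1}
F&=(1+q^d)\,G_2-(q^{-1}+q^{d+1})(G_1-Nq)\nn\\
&=B\hat\chi-q^{-1}Q\left[d(1+q^d)-q^{-1}-q^{d+1}\right]+N(2+q^d+q^{d+2})\;.
\end{align}
Here
\begin{equation}
\hat\chi\equiv\left[D_2^d(1+q^d)-d(q^{-1}+q^{d+1})\right]P=-d\,q^{-1}-N+O(q)
\end{equation}
is the naive character. The graviton character entering \eqref{Zbulk} is \cite{ADLS,Law}
\begin{equation}\label{chi}
\chi=\hat\chi+N+d\,(q+q^{-1})\;.
\end{equation}

On $S^{d-1}$, the operators $-\nabla_1^2-(d-2)$ and $-\nabla_0^2$ have eigenvalues $(l-1)(l+d-1)$ and $l(l+d-2)$. Their nonzero modes are encoded in
\begin{equation}\label{Edef}
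E\equiv(q^{-1}+q^{d-1})\sum_{l\geq2}D^d_{l,1}q^l+(1+q^{d-2})\,Q\;.
\end{equation}
The relation $D^d_{l,1}=dD^d_l-D^d_{l+1}-D^d_{l-1}$ implies $\sum_{l\geq2}D^d_{l,1}q^l=(d-q-q^{-1})Q+d-Nq$, and so
\begin{equation}
E=q^{-1}Q\left[d(1+q^d)-q^{-1}-q^{d+1}\right]+d(q^{-1}+q^{d-1})-N(1+q^d)\;.
\end{equation}
We substitute this and \eqref{chi} into \eqref{F1}, and expand $B=1+2\sum_{k\geq1}q^{\alpha k}$ in the terms that do not multiply $\chi$. The result is the exact identity
\begin{equation}\label{F2}
F=B\chi-E+d\,(q^{d-1}-q)+Nq^{d+2}-2\sum_{k\geq1}\left(Nq^{\alpha k}+d\,q^{\alpha k+1}+d\,q^{\alpha k-1}\right)\;.
\end{equation}
Every power of $q$ here is positive, because $\alpha>1$.

\subsection{The edge partition function}

The first term in \eqref{F2} gives $Z_{\rm bulk}(\beta)$. The second gives $\det'(-\nabla_1^2-(d-2))^{1/2}\det'(-\nabla_0^2)^{1/2}$ on $S^{d-1}$. The next two give $(d-1)^{-d/2}(d+2)^{-N/2}$.

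For the last sum we use $\zeta_H(0,y)=\frac12-y$ and $\zeta_H'(0,y)=\log\frac{\Gamma(y)}{\sqrt{2\pi}}$, where $\zeta_H$ is the Hurwitz zeta function. They give the regularized product
\begin{equation}
\prod_{k\geq1}(\alpha k+a)=\frac{\sqrt{2\pi}\;\alpha^{-\frac12-\frac a\alpha}}{\Gamma(1+\frac a\alpha)}\;.
\end{equation}
With the reflection formula for $\Gamma$, it follows that
\begin{equation}\label{products}
\prod_{k\geq1}\alpha k=\sqrt\beta\;,\qquad \prod_{k\geq1}(\alpha k+1)\prod_{k\geq1}(\alpha k-1)=2\sin\frac\beta2\;.
\end{equation}
The last sum in \eqref{F2} therefore contributes $\beta^{N/2}(2\sin\frac\beta2)^d$.

When these factors are inserted into \eqref{ZPI} together with \eqref{VolH}, the powers of $d-1$ and $d+2$ cancel, as does $\beta^{N/2}$. We are left with $Z_{\rm PI}=Z_{\rm bulk}(\beta)Z_{\rm edge}(\beta)$, where
\begin{equation}\label{edge}
Z_{\rm edge}(\beta)=\frac{i^{d+1}\left(2\sin\frac\beta2\right)^d}{\sqrt{2d}\;\beta\,\Vol(SO(d))_c}\left(\frac{16\pi^2G_N\,d}{\cA}\right)^{\frac N2}\det\nolimits'\left(-\nabla_1^2-(d-2)\right)^{\frac12}\det\nolimits'\left(-\nabla_0^2\right)^{\frac12}\;.
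\end{equation}
The $l=-1$ term in the notation of \cite{Law} has multiplicity $-1$ and eigenvalue $-2(d-2)$. For the vector operator, then, $\det'=2(d-2)\det'_{-1}|\cdots|$. This turns \eqref{edge} into \eqref{main}.

\paragraph{Comparison with the substitution rule}
The rule of \cite{Law} replaces $q^{|k|}$ by $q^{\alpha|k|}$ in the round-sphere branching formula. It therefore carries the $|k|=1$ subtraction in \eqref{round} over to the cone, which is the origin of the deformed scalar determinant proposed there. By \eqref{G2k}, this subtraction is absent for all $\alpha>1$. On an orbifold this can be seen directly, since the $\mathbb{Z}_\alpha$ projection removes the sectors of $U(1)$ weight $\pm1$ altogether.

\section{The brane in $Z_{\rm edge}$}\label{sec:brane}

\subsection{Bending modes}

Comparing \eqref{G2k} at $\alpha\to1$ with \eqref{round}, the cone has extra TT modes with $k=\pm1$, one for each scalar harmonic on $S^{d-1}$ with $l\geq2$. They can be written in closed form. Let $Y_l(x)$ be a real harmonic polynomial of degree $l$, and take $u_{ij}=\partial_i\partial_jY_l$. Then $\mathcal Cu=0$, and \eqref{solve} gives
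\begin{equation}\label{bend}
h^{(l)}=z^\alpha\,\partial_i\partial_jY_l\,dx^idx^j-2(l-1)\,z^{\alpha-1}\partial_iY_l\,dx^idz+l(l-1)\,z^{\alpha-2}\,Y_l\,dz^2\;.
\end{equation}
This has degree $L=l+\alpha-2$, so
\begin{equation}
(-\nabla^2+2)\,h^{(l)}=(l+\alpha-2)(l+\alpha+d-2)\,h^{(l)}\;.
\end{equation}
As $\alpha\to1$ the eigenvalue tends to $(l-1)(l+d-1)$, which is the eigenvalue of
\begin{equation}
J\equiv-\nabla_0^2-(d-1)\qquad\text{on }S^{d-1}\;.
\end{equation}

To interpret these modes, consider $h=\frac{2(\alpha-1)}{l(l-1)}\,\mathrm{Re}\,h^{(l)}$. As $\alpha\to1$ at fixed $\theta>0$, this tends to zero, while the gauge parameter \eqref{Xi} tends to the smooth vector field
\begin{equation}
\xi_0=\mathrm{Re}\,(Y_l\,dz-z\,dY_l)\;.
\end{equation}
The regular representative $\tilde h$ thus tends to $-\cL_{\xi_0}g$. On $\Sigma$, the vector $\xi_0$ is normal and has amplitude $Y_l$. So $h$ describes a displacement of the brane relative to the round geometry, with profile $Y_l$. The imaginary part of $h^{(l)}$ gives the other normal direction.

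The norm of $h$ is dominated by the last term of \eqref{bend}. Indeed, $|dz^2|^2=4$ and
\begin{equation}
\int_{|x|<1}d^dx\,(1-x^2)^{\alpha-2}\,Y_l^2=\frac{\Gamma(l+\frac d2)\,\Gamma(\alpha-1)}{2\,\Gamma(l+\frac d2+\alpha-1)}\int_{S^{d-1}}Y_l^2\;,
\end{equation}
while the other terms of $h^{(l)}$ have bounded norm. The pole at $\alpha=1$ comes from $|x|\to1$, so the norm concentrates on the brane. Using $\beta(\alpha-1)=8\pi G_NT$, we find at fixed $l$
\begin{equation}
\int h^2=32\pi G_NT\,\big(1+O(G_NT)\big)\int_{S^{d-1}}Y_l^2\;.
\end{equation}
Denote the two normal displacements by $\phi^a$. On these modes, the gravitational action \eqref{S2} and metric \eqref{measure} reduce to
\begin{equation}\label{NG}
S^{(2)}\to\frac T2\int_{S^{d-1}}\phi^aJ\phi^a\;,\qquad ds_h^2\to\frac{T}{2\pi}\int_{S^{d-1}}\phi^a\phi^a\;.
\end{equation}
Newton's constant has dropped out. What remains is the quadratic Nambu--Goto action, with the correct tension, and its canonical measure.

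\subsection{The probe partition function}

One-loop partition functions of spherical probe branes go back to \cite{Garriga}. We evaluate ours with \eqref{NG}. The two $l=0$ modes have negative action and contribute a phase $(-i)^2$. The $2d$ modes with $l=1$ are zero modes, and they parametrize the space $SO(d+2)/(SO(2)\times SO(d))$ of oriented equators. A unit generator acts as $\phi^a=x^i$, with squared norm $T\cA/2\pi d$. Thus
\begin{equation}\label{Zbrane}
Z_{\rm brane}=-\frac{\Vol(SO(d+2))_c}{2\pi\,\Vol(SO(d))_c}\left(\frac{T\cA}{2\pi d}\right)^d\frac{1}{\det'|J|}\;.
\end{equation}
In the product of \eqref{Zbrane} with \eqref{LawEdge}, the determinant of $J$ and the volume of $SO(d+2)$ cancel. Since $\dim SO(d+2)=N+2d$, the factors associated with the $2d$ broken generators combine into
\begin{equation}
\left(\frac{16\pi^2G_N}{\cA}\right)^dd^{\,d}\left(\frac{T\cA}{2\pi d}\right)^d=(8\pi G_NT)^d=(2\pi-\beta)^d\;.
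\end{equation}
Comparison with \eqref{main} proves \eqref{main2}.

\subsection{The tensionless limit}

The limit $\beta\to2\pi$ can also be taken without using \eqref{LawEdge}. By \eqref{G1k}, \eqref{G2k} and \eqref{round}, the ratio of \eqref{ZPI} to \eqref{ZPIround} receives three contributions. Everything else is continuous at $\alpha=1$.
\begin{itemize}
\item The bending modes \eqref{bend} and their conjugates give $\prod_{l\geq2}[(l-1)(l+d-1)]^{-D^d_l}$. This is the $l\geq2$ part of \eqref{Zbrane}.
\item The $2d$ transverse vectors with $L=\alpha$ become Killing vectors. On the cone they contribute a Jacobian, and on the sphere they enlarge the group volume. By \eqref{VolH} and \eqref{VolG}, the ratio is asymptotic to
\begin{equation}
[(\alpha-1)(d+2)]^d\,\frac{\Vol(SO(d+2))_c}{2\pi\,\Vol(SO(d))_c}\left(\frac{\cA}{8\pi G_N\,d(d+2)}\right)^d\;.
\end{equation}
With $\alpha-1\simeq4G_NT$, this is the $l=1$ part of \eqref{Zbrane}.
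\item The two scalars with $L=\alpha$ have gradients that become conformal Killing vectors. Each contributes $1$ on the cone and $i(d-1)^{1/2}$ on the sphere. The ratio $-1/(d-1)$ is the $l=0$ part of \eqref{Zbrane}.
\end{itemize}
Consequently
\begin{equation}\label{limit}
\lim_{\beta\to2\pi}\frac{Z_{\rm PI}[S^{d+1}_\beta]}{Z_{\rm brane}}=Z_{\rm PI}[S^{d+1}]\;,\qquad Z_{\rm edge}[S^{d+1}]=\lim_{\beta\to2\pi}\frac{Z_{\rm edge}(\beta)}{Z_{\rm brane}}\;.
\end{equation}
Inserting \eqref{main} reproduces \eqref{LawEdge} with all its constants.

This explains why the tachyonic scalars enter \eqref{LawEdge} as ghosts. For any $\beta<2\pi$ the horizon is a physical object, and the gravitational path integral sums over its positions and shapes. The smooth sphere contains no such object, so that sum has to be divided out.

\subsection{Heat kernels and logarithmic divergences}

\paragraph{The spin-2 discontinuity}
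The de Donder gauge operator $\mathcal O$ acts as $-\nabla^2+2$ on traceless tensors and as $-\nabla_0^2-2d$ on the trace. It satisfies $\mathcal O\cK\xi=\cK(-\nabla^2-d)\xi$, so \eqref{York} diagonalizes it. Compared with the sphere, the cone has three families of extra eigentensors. These are the bending modes and the images under $\cK$ of the broken Killing and conformal Killing vectors. The last two have eigenvalues $(\alpha-1)(\alpha+d+1)\to0$ and $\alpha(\alpha+d)-2d\to1-d$. All eigenvalues are nondecreasing in $\alpha$, so monotone convergence gives
\begin{equation}\label{heat}
\lim_{\beta\to2\pi}\Tr_{S^{d+1}_\beta}\,e^{-\sigma\mathcal O}=\Tr_{S^{d+1}}\,e^{-\sigma\mathcal O}+2\,\Tr_{S^{d-1}}\,e^{-\sigma J}\qquad\text{for all }\sigma>0\;.
\end{equation}
At small $\sigma$ the last term is $(4\pi\sigma)^{-\frac{d+1}{2}}\,8\pi\cA\,\sigma$. This is the excess $8\pi\cA$ in the first heat coefficient found in \cite{FM}. The discontinuity is thus the heat kernel of the brane, at every order in $\sigma$.

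\paragraph{When $d$ is even}
There should be no logarithmic divergence in odd spacetime dimension. For even $d$, the functions $q^{d/2}BP$ and $q^{d/2-1}(Q+1)$ are odd in $t$. By \eqref{G} and \eqref{anomaly}, the regularized numbers of scalar, transverse vector and TT modes are then $0$, $1$ and $N+d$. The last equals the number of conformal Killing vectors on the cone. The regularized numbers of unconstrained vectors and symmetric tensors therefore vanish, as they should.

In $d=2$, deleting the bending modes would change the TT count from $4$ to $4-4\zeta_H(0,\alpha+1)=4\alpha+6$. This is the value obtained in section 2.2 of \cite{BT}, where its dependence on $\alpha$ was left as a puzzle. Restoring the normalizable modes \eqref{bend} resolves it.

\paragraph{When $d=3$}
Our degeneracies agree with those given in \cite{BT} for $1\leq\alpha<2$, except for the TT modes with $|k|=1$. At degree $\alpha+m$ we have $5(m+1)(m+2)$ of these in place of $m(5m+11)$. The difference, $2(2l+1)$ with $l=m+2$, counts the bending modes.

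The coefficient $c$ of the logarithmic divergence is the constant term of $\Tr\,e^{-\sigma\mathcal O}-2\,\Tr\,e^{-\sigma(-\nabla^2-d)}$, with traces over unconstrained tensors and vectors. By \eqref{York} and \eqref{anomaly}, $c=\frac12F|_{t^0}-2N+1-d$. For $d=3$ we have $N=4$ and $E|_{t^0}=-\frac{14}3$, together with
\begin{equation}
\hat\chi=\frac{4}{t^3}-\frac8t-\frac{401}{60}\,t+\cdots\;,\qquad B=\frac{2}{\alpha t}+\frac{\alpha t}{6}-\frac{\alpha^3t^3}{360}+\cdots\;.
\end{equation}
These give
\begin{equation}
c(\alpha)=-\frac{401}{60\,\alpha}-\frac23-\frac{2\alpha}{3}-\frac{\alpha^3}{180}\;.
\end{equation}
At $\alpha=1$ this equals $-\frac{571}{45}+\frac{14}{3}$. The first term is the known $S^4$ coefficient \cite{CD,ADLS}, and the second is that of two scalars with operator $J$ on $S^2$, as \eqref{heat} requires.

\section{Discussion}\label{sec:discussion}

\paragraph{Adding an observer}
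The factor $(2i\sin\frac\beta2)^d$ in \eqref{main} has a simple meaning. A probe particle on the circle $x=0$ has $d$ transverse fluctuations, each with operator $-\partial_\tau^2-1$. For $\beta<2\pi$ each has one negative mode, to which we assign $-i$ following \cite{Maldacena}. By \eqref{products}, their partition function is $(2i\sin\frac\beta2)^{-d}$. Its product with $Z_{\rm edge}(\beta)$ is $i/\beta$ times a positive constant independent of $\beta$. The cancellation of the dimension-dependent phase found in \cite{Maldacena} thus holds at every cone angle, and it removes the sine factor as well.

\paragraph{The Nariai geometry}
On $S^2\times S^{d-1}$ all edge scalars are massless \cite{Nariai}, and the analog of \eqref{heat} agrees with this. Normalize $R_{\mu\nu}=g_{\mu\nu}$, so that $\mathcal O$ is the Lichnerowicz operator minus $2$. Relative to $S^2$, the cone $S^2_\beta$ has no extra scalars or vectors. It has four extra tensor modes, with Lichnerowicz eigenvalue $\alpha(\alpha+1)$ \cite{FM}. Multiplying these by scalars on $S^{d-1}$, the excess heat trace tends to $4\,\Tr_{S^{d-1}}e^{\sigma\nabla_0^2}$. This describes two massless scalars for each horizon, which are the Nambu--Goto fluctuations of $\{\text{point}\}\times S^{d-1}$.

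\paragraph{Outlook}
Our derivation is Euclidean. It accounts dynamically for the tachyonic scalars, but it does not construct a Lorentzian Hilbert space for the vector and the massless scalar. Equation \eqref{main} gives such a construction a one-parameter family of results to reproduce.

The restriction to positive tension is essential to our argument. For $\beta>2\pi$ the modes \eqref{bend} are not normalizable, and although \eqref{main} can be continued analytically, we have not shown that the continuation is a path integral. It would also be interesting to establish \eqref{limit} for black hole horizons, with $J$ replaced by the Jacobi operator of the bifurcation surface.

\appendix

\section{Round-sphere spectra by $U(1)$ weight}\label{app:round}

The following formulas are equivalent to the branching results of \cite{Law}. We include a short derivation. Let $\ch_{L,s}$ be the character of the spin-$s$ transverse traceless harmonics of degree $L$ on $S^{d+1}$, evaluated on the rotation $z\to yz$, and write $\ch_L=\ch_{L,0}$. Then
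\begin{gather}
\Phi\equiv\sum_{L\geq0}\ch_L\,q^L=\frac{(1-q^2)P}{(1-qy)(1-q/y)}=P\sum_{k\in\mathbb Z}y^kq^{|k|}\;,\qquad \ch_1=d+y+y^{-1}\;,\nn\\
\ch_{1,1}=N+d(y+y^{-1})\;,\qquad \ch_2=D_2^d+1+d(y+y^{-1})+y^2+y^{-2}\;.
\end{gather}
The standard tensor product rules, valid for $L\geq1$ and $L\geq2$ respectively, are
\begin{align}
\ch_1\ch_L&=\ch_{L,1}+\ch_{L+1}+\ch_{L-1}\;,\nn\\
\ch_2\ch_L&=\ch_{L,2}+\ch_{L+1,1}+\ch_{L-1,1}+\ch_{L+2}+\ch_L+\ch_{L-2}\;.
\end{align}
Summing over $L$ gives
\begin{align}
\sum_{L\geq1}\ch_{L,1}\,q^L&=(\ch_1-q-q^{-1})\,\Phi+q^{-1}\;,\nn\\
\sum_{L\geq2}\ch_{L,2}\,q^L&=\left(\ch_2-(q+q^{-1})\,\ch_1+1\right)\Phi+\ch_{1,1}+q^{-1}\ch_1\;.
\end{align}
The coefficients of $y^k$ are $G_0^k=q^{|k|}P$ and
\begin{equation}\label{round}
G_1^k=\begin{cases}dP-q^{-1}Q\;,&k=0\\ d\,q^{|k|}P\;,&|k|\geq1\end{cases}\qquad\quad
G_2^k=\begin{cases}D_2^dP-d\,q^{-1}Q+N\;,&k=0\\ D_2^d\,qP-\sum_{l\geq2}D^d_lq^{l-1}\;,&|k|=1\\ D_2^d\,q^{|k|}P\;,&|k|\geq2\;.\end{cases}
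\end{equation}

\section{Regularization}\label{app:reg}

For $F=\sum_{\mu>0}n_\mu q^\mu$ we define, by analytic continuation,
\begin{equation}\label{reg}
\int_0^\infty\frac{dt}{2t}\,F\equiv\frac{d}{ds}\bigg|_{s=0}\frac{1}{\Gamma(s)}\int_0^\infty\frac{dt}{2t}\,t^sF=\frac12\frac{d}{ds}\bigg|_{s=0}\sum_\mu n_\mu\,\mu^{-s}\;.
\end{equation}
This is the prescription used for the finite factors in \cite{Law}. It is linear in $F$. Our integrands have Laurent expansions at $t=0$ with coefficients analytic in $\alpha$, so \eqref{reg} is continuous in $\alpha$ as long as the exponents $\mu$ stay away from zero.

An eigenvalue $(w-a)(w+a)$ is represented by $q^{w-a}+q^{w+a}$. Here $w=L+\frac d2$ in the bulk and $w=l+\frac{d-2}2$ on the edge. To compare with the ordinary zeta determinant, define
\begin{equation}
\zeta(s)=\sum(w^2-a^2)^{-s}\;,\qquad \zeta_\pm(s)=\sum(w\pm a)^{-s}\;,\qquad \mathcal Z(s)=\sum w^{-s}\;.
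\end{equation}
The function $\mathcal Z$ has simple poles at positive integers $j$, with residues $r_j$. In the small-$t$ expansion of $\sum q^w$, the coefficient of $t^{-j}$ is $\Gamma(j)r_j$ and the constant term is $\mathcal Z(0)$. The binomial expansions
\begin{equation}
\zeta(s)=\sum_{j\geq0}\frac{(s)_j}{j!}\,a^{2j}\mathcal Z(2s+2j)\;,\qquad \zeta_+(s)+\zeta_-(s)=2\sum_{j\geq0}\frac{(s)_{2j}}{(2j)!}\,a^{2j}\mathcal Z(s+2j)
\end{equation}
give the standard relations (see e.g.\ \cite{Dowker})
\begin{align}\label{anomaly}
\zeta(0)=\frac{\zeta_+(0)+\zeta_-(0)}{2}&=\mathcal Z(0)+\sum_{j\geq1}\frac{a^{2j}r_{2j}}{2j}\;,\nn\\
\zeta'(0)-\zeta_+'(0)-\zeta_-'(0)&=-\sum_{j\geq1}\frac{a^{2j}r_{2j}}{j}\sum_{n=1}^j\frac{1}{2n-1}\;.
\end{align}

For even $d$, the singular part of $\sum q^w$ is odd in $t$ for all our bulk and edge spectra. Then every $r_{2j}$ vanishes, and our determinants are the ordinary zeta determinants. For odd $d$, the two definitions of $\log Z_{\rm PI}$ differ by a Laurent polynomial in $\alpha$, fixed by \eqref{anomaly} in terms of the UV coefficients. This is a finite renormalization of the local bulk and brane terms.

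\end{document}
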